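\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theoremintro}{Theorem}
\renewcommand\thetheoremintro{\Roman{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Numerical integration on metric measure spaces]{An elementary approach to numerical integration on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimates of Brandolini, Chen, Colzani, Gigante and Travaglini for the worst case error of stratified random quadrature in potential spaces. The original proof rests on the Marcinkiewicz--Zygmund inequality and on a study of the associated square function. We use neither. Once the cells are ordered by their distance from the pole of the kernel, the upper bound follows from the expansion of an even power, and its three regimes are those of a single sum $\sum k^{-2\gamma}$. The same ordering gives the matching lower bound, without any continuity assumption on the kernel. The estimate for a single function in a Besov space is also recovered.
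\end{abstract}


\maketitle

\section{Introduction}

Let us begin with a model computation. Cut $[0,1]^d$ into $N$ congruent small cubes, drop one random point in each of them, and use these points to integrate the function $x\mapsto|x-y|^{\alpha-d}$, where $0<\alpha<d$. The error is a sum of $N$ independent centred terms, one for each small cube. List the cubes by increasing distance from the pole $y$. Apart from a bounded number of cubes at the head of the list, the $k$th one lies at a distance of order $(k/N)^{1/d}$ from $y$, and its term is at most a constant times
\[
N^{-1}\,N^{-1/d}\,(k/N)^{(\alpha-d-1)/d}=N^{-\alpha/d}\,k^{-1-(1-\alpha)/d}.
\]
The $\ell^2$ norm of this sequence controls every even moment of the sum of these terms, and hence every moment. The terms at the head of the list may be unbounded, but they are so few that the triangle inequality loses only a constant factor on them. We will see that this computation proves the main theorem of \cite{BCCGT} in its full generality.

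Let $\M$ be a metric space with a Borel measure $dx$. We write $|x-y|$ for the distance, $|E|$ for the measure of a set, and $B(y,r)$ for the closed ball with centre $y$ and radius $r$. Throughout the paper $\M$ is the disjoint union of measurable cells $\X_1,\ldots,\X_N$, whose measures $\omega_j$ and diameters $\delta_j$ satisfy
\begin{equation}\label{cells}
a^{-1}N^{-1}\leqslant\omega_j\leqslant aN^{-1},\qquad 0<\delta_j\leqslant\delta:=aN^{-1/d}
\end{equation}
for some constants $a\geqslant1$ and $d>0$. In particular $a^{-1}\leqslant|\M|\leqslant a$. The nodes $x_j\in\X_j$ are independent, with distributions $dx/\omega_j$. Expectation is denoted by $\E$, and $\|\xi\|_q=(\E|\xi|^q)^{1/q}$. The error of the quadrature rule with nodes $\bx=(x_1,\ldots,x_N)$ is
\[
\Err_\bx(f)=\sum_{j=1}^N\omega_jf(x_j)-\int_\M f(x)\,dx .
\]
Given a kernel $\Phi$ and $1<p\leqslant+\infty$, with $1/p+1/q=1$, the worst case error is
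\[
W(\bx)=\sup\left\{|\Err_\bx(f)|:\|f\|_{\mathbb H^\Phi_p(\M)}\leqslant1\right\},
\]
where $\mathbb H^\Phi_p(\M)$ is the space of potentials of $\LL^p$ functions (see \S\ref{potentials}). For $0<\alpha<d$ and $\varepsilon>0$ put
\[
\gamma=1+\frac{\varepsilon-\alpha}{d},\qquad
R_N=N^{-\alpha/d}\left\{\sum_{k=1}^Nk^{-2\gamma}\right\}^{1/2}.
\]
Since $2\gamma-1$ has the sign of $d/2+\varepsilon-\alpha$, for $N\geqslant2$ we have
\[
R_N\approx
\begin{cases}
N^{-\alpha/d}&\text{if }\alpha<d/2+\varepsilon,\\
N^{-1/2-\varepsilon/d}(\log N)^{1/2}&\text{if }\alpha=d/2+\varepsilon,\\
N^{-1/2-\varepsilon/d}&\text{if }\alpha>d/2+\varepsilon.
\end{cases}
\]
The constants implicit in $\lesssim$, $\gtrsim$ and $\approx$ depend only on the exponents and on the constants in the hypotheses. The main result is the following.

\begin{theoremintro}\label{upper}
Let $1<p\leqslant+\infty$, $d/p<\alpha<d$ and $\varepsilon>0$. Suppose that
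\begin{equation}\label{growth}
|B(y,r)|\leqslant Kr^d\qquad\text{for all $y\in\M$ and $r>0$,}
\end{equation}
and that, for $x\neq y$,
\begin{align}
|\Phi(x,y)|&\leqslant c|x-y|^{\alpha-d},\label{size}\\
|\Phi(x,y)-\Phi(z,y)|&\leqslant c|x-z|^\varepsilon|x-y|^{\alpha-d-\varepsilon}\quad\text{if }|x-y|\geqslant2|x-z|.\label{smooth}
\end{align}
Then $\|W\|_q\lesssim R_N$.
\end{theoremintro}

This is \cite[Corollary 6.3]{BCCGT}, and the case $\varepsilon=1$ is Theorem I of that paper. It applies, for instance, to the Bessel kernel on a compact Riemannian manifold. For this kernel, with $p=2$ and $\alpha<d/2+1$, the estimate had been obtained by Hilbert space methods in \cite{BCCGST}, and on the sphere in \cite{BSSW}. Partitions as in \eqref{cells} exist on all connected Ahlfors regular spaces of finite measure \cite{GL}.

The rate $R_N$ is exact when the kernel really oscillates on the cells.

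\begin{theoremintro}\label{lower}
Let $1<p\leqslant+\infty$, $d/p<\alpha<d$ and $\varepsilon>0$. Suppose that, with $H>0$,
\begin{equation}\label{regular}
Hr^d\leqslant|B(y,r)|\leqslant Kr^d\qquad\text{for all $y\in\M$ and $0<r<r_0$,}
\end{equation}
and that, with $c>0$, whenever $z\in\X_j$ and $\dist(y,\X_j)\geqslant2\delta_j$,
\begin{equation}\label{oscillation}
\int_{\X_j}|\Phi(x,y)-\Phi(z,y)|\,dx\geqslant cN^{-1-\varepsilon/d}\dist(y,\X_j)^{\alpha-d-\varepsilon}.
\end{equation}
Then $\|W\|_q\geqslant\E W\gtrsim R_N$ for all sufficiently large $N$.
\end{theoremintro}

This contains \cite[Theorem II and Corollary 6.4]{BCCGT}, where $\Phi$ is also required to be continuous in $x$ away from the diagonal. For the sphere and $p=2$, see \cite{BSSW}. Two conventions are implicit in \cite{BCCGT} as well. The first is that $N$ is large: for $N=1$ condition \eqref{oscillation} is empty. The second is that the quantity to be estimated makes sense, that is, the potentials are defined and integrable and $W$ is measurable. In Theorem~\ref{upper} these properties follow from the hypotheses.

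The proofs in \cite{BCCGT} apply the Marcinkiewicz--Zygmund inequality \cite{MZ}, with the exponent $q$, to replace $W$ by a random square function. This is then estimated by a bounded overlap argument near the pole, and by comparison with integrals over complements of balls away from it. The lower bound also needs a mean value point in each cell, a weighted Cauchy--Schwarz inequality and a decomposition into annuli. We know of no other proof for general $p$. The same inequality is the probabilistic tool in the later work of Skriganov \cite{Skr} on discrepancy, while the recent estimates for stratified sampling in \cite{St} concern Hilbert spaces.

Two observations make the proof shorter. First, the exponent $q$ matters only for the boundedly many cells next to the pole, and there independence is not needed. On all other cells the terms are bounded, so that $q$ can be rounded up to an even integer. Second, after the cells have been ordered, one comparison of volumes locates the $k$th cell. The integrals over the far region and the annuli disappear, and the three regimes are treated at once. Theorems~\ref{upper} and~\ref{lower} are thus proved from first principles.

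Even moments also suffice for the third theorem of \cite{BCCGT}, which concerns one fixed integrand. Here we quote one result, the Riesz--Thorin theorem.

\begin{theoremintro}\label{besov}
Let $\alpha>0$ and $1\leqslant p<+\infty$. For every $f$ in the Haj\l asz--Besov space $\dot{\mathbb B}^\alpha_{p,\infty}(\M)$,
\[
\|\Err_\bx(f)\|_p\lesssim
\begin{cases}
N^{1/p-1-\alpha/d}\,\|f\|_{\dot{\mathbb B}^\alpha_{p,\infty}(\M)}&\text{if }1\leqslant p\leqslant2,\\
N^{-1/2-\alpha/d}\,\|f\|_{\dot{\mathbb B}^\alpha_{p,\infty}(\M)}&\text{if }2\leqslant p<+\infty.
\end{cases}
\]
\end{theoremintro}

The individual tools are all known, and our contribution is to notice that they are enough. From \cite{BCCGT} we keep the duality formula for $W$, the distinction between near and far cells, and the Poincar\'e inequality behind Theorem~\ref{besov}. Lemma~\ref{even} is the classical expansion of an even moment. It is recalled in \cite[\S1]{BCCGT} from the work of W.~W.~L.~Chen, and is set aside there because of the restriction on the exponent. Lemma~\ref{riesz} is a known proof of Khintchine's inequality in $\LL^1$, by means of imaginary Riesz products, which go back to Salem and Zygmund \cite{SZ}. Estimating a few leading terms of a random sum in $\ell^1$ and the others in $\ell^2$ is familiar from \cite{MS}. Symmetrization, and the location of a $k$th neighbour by volume, are folklore.

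The paper is arranged as follows. In \S\ref{potentials}, \S\ref{moments} and \S\ref{ordering} we collect the facts we need on potentials, random sums and partitions. Theorems~\ref{upper} and~\ref{lower} are proved in \S\ref{integration 1}, and Theorem~\ref{besov} in \S\ref{integration 2}. The proof of Theorem~\ref{upper} uses only Lemmas~\ref{pole}, \ref{even} and \ref{rank}(i). We do not revisit the results of \cite{BCCGT} on discrepancy.

\section{Potentials on metric measure spaces}\label{potentials}

\begin{definition}
Let $\Phi$ be a real or complex measurable function on $\M\times\M$, with $\Phi(x,\cdot)\in\LL^q(\M)$ for every $x$. The potential of $g\in\LL^p(\M)$ is
\[
Tg(x)=\int_\M\Phi(x,y)g(y)\,dy .
\]
These functions form the space $\mathbb H^\Phi_p(\M)$, in which the norm of $f$ is the infimum of $\|g\|_{\LL^p(\M)}$ over all $g$ with $Tg=f$.
\end{definition}

By homogeneity,
\begin{equation}\label{wce}
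W(\bx)=\sup\left\{|\Err_\bx(Tg)|:\|g\|_{\LL^p(\M)}\leqslant1\right\}.
\end{equation}
The assumption $\alpha>d/p$ enters only through the next lemma. Note that points have measure zero under \eqref{growth}.

\begin{lemma}\label{pole}
Assume \eqref{growth} and $d/p<\alpha<d$. For every $y\in\M$ and every set $E$ of positive measure,
\[
\left\{\int_E|x-y|^{(\alpha-d)q}\,dx\right\}^{1/q}\lesssim|E|^{\alpha/d-1/p}.
\]
\end{lemma}

\begin{proof}
Put $s=(d-\alpha)q$, so that $0<s<d$. Integrating the distribution function,
\[
\int_E|x-y|^{-s}\,dx\leqslant\int_0^{+\infty}\min\left\{|E|,Kt^{-d/s}\right\}dt=\frac{d}{d-s}K^{s/d}|E|^{1-s/d}.\qedhere
\]
\end{proof}

\section{Sums of independent random variables}\label{moments}

The first lemma serves for the upper bounds, and the second for the lower bound. All sums are finite, and the variables may be complex.

\begin{lemma}\label{even}
If $m$ is a positive even integer and the $\xi_j\in\LL^m$ are independent with mean zero, then
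\[
\Big\|\sum_j\xi_j\Big\|_m\leqslant m\Big\{\sum_j\|\xi_j\|_m^2\Big\}^{1/2}.
\]
\end{lemma}

\begin{proof}
Assume that $\sum_j\|\xi_j\|_m^2=1$. Expand $\E|\sum_j\xi_j|^m$ as a sum over $m$-tuples of indices, and group the tuples according to the partition of $\{1,\ldots,m\}$ which records the positions of equal indices. There are at most $m^m$ partitions. A partition with a block of size one contributes zero. A partition with blocks of sizes $m_1,\ldots,m_\ell\geqslant2$ contributes, in absolute value, at most $\prod_{i=1}^\ell\sum_j\|\xi_j\|_m^{m_i}\leqslant1$.
\end{proof}

\begin{lemma}\label{riesz}
If the $\eta_j$ are independent and symmetric, then
\[
\Big\{\sum_j(\E|\eta_j|)^2\Big\}^{1/2}\leqslant2\sqrt e\;\E\Big|\sum_j\eta_j\Big|.
\]
\end{lemma}

\begin{proof}
Taking real and imaginary parts, it is enough to treat real variables, with the constant $\sqrt e$. We may suppose that $S=\sum_j\eta_j$ is integrable. Then so is $\eta_j$, because $2\eta_j-S$ has the same distribution as $S$. Put $b_j=\E|\eta_j|$, normalize so that $\sum_jb_j^2=1$, and let
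\[
P=\prod_j(1+ib_j\sgn\eta_j).
\]
Then $|P|^2\leqslant\prod_j(1+b_j^2)\leqslant e$. The factors of $P$ are independent with mean $1$, so $\E(\eta_jP)=ib_j^2$. Hence $1=|\E(SP)|\leqslant\sqrt e\,\E|S|$.
\end{proof}

\section{Ordering the cells of a partition}\label{ordering}

Given $y\in\M$, number the cells so that the distances $r_k=\dist(y,\X_k)$ satisfy $r_1\leqslant\cdots\leqslant r_N$. The constants $k_0$ and $\theta$ below do not depend on $y$ or $N$.

\begin{lemma}\label{rank}
{\rm(i)} Under \eqref{growth}, there is an integer $k_0$ such that $r_k\geqslant2\delta$ and $r_k\gtrsim(k/N)^{1/d}$ for $k_0<k\leqslant N$.

{\rm(ii)} Under \eqref{regular}, the same is true, and there is $0<\theta\leqslant1$ such that $r_k\lesssim(k/N)^{1/d}$ for $k\leqslant\theta N$.
\end{lemma}

\begin{proof}
(i) The first $k$ cells lie in $B(y,r_k+\delta)$, and therefore
\[
k/(aN)\leqslant K(r_k+\delta)^d .
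\]
If $r_k<2\delta$, this forces $k\leqslant k_0:=\lceil3^dKa^{d+1}\rceil$. If $r_k\geqslant2\delta$, it gives $k/(aN)\leqslant K(2r_k)^d$.

(ii) Since $|\M|\leqslant a$, \eqref{regular} implies \eqref{growth} with a larger $K$. Let $\rho=(ak/(HN))^{1/d}$, and choose $\theta$ so that $\rho<r_0$ for $k\leqslant\theta N$. Then $|B(y,\rho)|\geqslant ak/N$. This ball must meet at least $k$ cells, and so $r_k\leqslant\rho$.
\end{proof}

\section{Numerical integration in potential spaces}\label{integration 1}

In both proofs the exponents combine through the identity
\begin{equation}\label{exponents}
N^{-1-\varepsilon/d}\,(k/N)^{(\alpha-d-\varepsilon)/d}=N^{-\alpha/d}k^{-\gamma}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{upper}]
By \eqref{size} and Lemma~\ref{pole}, the functions $\Phi(x,\cdot)$ are bounded in $\LL^q(\M)$. Fubini's theorem then gives $\Err_\bx(Tg)=\int_\M F(y)g(y)\,dy$, where
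\[
F(y)=\sum_{k=1}^N\xi_k(y),\qquad\xi_k(y)=\omega_k\Phi(x_k,y)-\int_{\X_k}\Phi(z,y)\,dz .
\]
By \eqref{wce} and duality, $W=\|F\|_{\LL^q(\M)}$, so that $\E W^q=\int_\M\E|F(y)|^q\,dy$. It is therefore enough to show that $\|F(y)\|_q\lesssim R_N$ for every $y$.

Fix $y$ and number the cells as in \S\ref{ordering}, which does not change $F(y)$. The variables $\xi_k=\xi_k(y)$ are independent with mean zero. For every $k$, \eqref{size} and Lemma~\ref{pole} give
\[
\|\xi_k\|_q\leqslant2\|\omega_k\Phi(x_k,y)\|_q=2\omega_k^{1/p}\left\{\int_{\X_k}|\Phi(x,y)|^q\,dx\right\}^{1/q}\lesssim N^{-\alpha/d}.
\]
For $k>k_0$ we have $r_k\geqslant2\delta$, so \eqref{smooth} applies to all $x,z\in\X_k$. By Lemma~\ref{rank}(i) and \eqref{exponents},
\[
|\xi_k|\leqslant\int_{\X_k}|\Phi(x_k,y)-\Phi(z,y)|\,dz\lesssim\omega_k\delta^\varepsilon r_k^{\alpha-d-\varepsilon}\lesssim N^{-\alpha/d}k^{-\gamma}.
\]
Take an even integer $m\geqslant q$. By Lemma~\ref{even},
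\[
\|F(y)\|_q\leqslant\sum_{k\leqslant k_0}\|\xi_k\|_q+\Big\|\sum_{k>k_0}\xi_k\Big\|_m\lesssim k_0N^{-\alpha/d}+mR_N\lesssim R_N.\qedhere
\]
\end{proof}

For the lower bound we compare two independent quadrature rules. The integral cancels in their difference, and what remains is exactly the oscillation measured by \eqref{oscillation}.

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $\bx'$ be an independent copy of $\bx$. Then
\[
\Err_\bx(Tg)-\Err_{\bx'}(Tg)=\int_\M G(y)g(y)\,dy,
\]
where
\[
G(y)=\sum_{k=1}^N\eta_k(y),\qquad\eta_k(y)=\omega_k\big(\Phi(x_k,y)-\Phi(x_k',y)\big).
\]
Choose $g$ with $|g|=1$ and $Gg=|G|$. By \eqref{wce}, $\int_\M|G(y)|\,dy\leqslant|\M|^{1/p}(W(\bx)+W(\bx'))$, and so
\[
\int_\M\E|G(y)|\,dy\leqslant2|\M|^{1/p}\,\E W.
\]
It is therefore enough to show that $\E|G(y)|\gtrsim R_N$ for every $y$.

Fix $y$ and number the cells as in \S\ref{ordering}. The variables $\eta_k=\eta_k(y)$ are independent and symmetric. For $k_0<k\leqslant\theta N$, by \eqref{oscillation}, Lemma~\ref{rank}(ii) and \eqref{exponents},
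\begin{align*}
\E|\eta_k|&=\frac1{\omega_k}\int_{\X_k}\int_{\X_k}|\Phi(x,y)-\Phi(z,y)|\,dx\,dz\\
&\geqslant cN^{-1-\varepsilon/d}r_k^{\alpha-d-\varepsilon}\gtrsim N^{-\alpha/d}k^{-\gamma}.
\end{align*}
Lemma~\ref{riesz} now gives
\[
\E|G(y)|\gtrsim N^{-\alpha/d}\Big\{\sum_{k_0<k\leqslant\theta N}k^{-2\gamma}\Big\}^{1/2}.
\]
For large $N$ the last sum has the same order as $\sum_{k\leqslant N}k^{-2\gamma}$, namely $1$, $\log N$ or $N^{1-2\gamma}$, according as $2\gamma>1$, $2\gamma=1$ or $2\gamma<1$.
\end{proof}

\section{Numerical integration in Besov spaces}\label{integration 2}

We use the definition in \cite[\S3]{BCCGT}, which is adapted from \cite{KYZ}.

\begin{definition}
Let $n$ range over the integers with $2^{-n-1}<\diam(\M)$. A sequence $\{g_n\}$ of non-negative measurable functions is a gradient of order $\alpha$ of a measurable function $f$ if, for $x$ and $z$ outside a null set,
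\[
|f(x)-f(z)|\leqslant2^{-n\alpha}\big(g_n(x)+g_n(z)\big)\qquad\text{whenever }|x-z|\leqslant2^{-n}.
\]
The seminorm $\|f\|_{\dot{\mathbb B}^\alpha_{p,\infty}(\M)}$ is the infimum of $\sup_n\|g_n\|_{\LL^p(\M)}$ over all such gradients, and $\dot{\mathbb B}^\alpha_{p,\infty}(\M)$ consists of the functions for which it is finite.
\end{definition}

Recall the Riesz--Thorin theorem \cite[Theorem 1.1.1]{BL}. If a linear operator between the complex Lebesgue spaces of two finite measures has norm at most $A_i$ from $\LL^{p_i}$ to $\LL^{p_i}$, where $i=0,1$ and $1\leqslant p_i\leqslant+\infty$, then it has norm at most $A_0^{1-t}A_1^t$ from $\LL^p$ to $\LL^p$, where $1/p=(1-t)/p_0+t/p_1$ and $0\leqslant t\leqslant1$.

\begin{lemma}\label{sampling}
If $1\leqslant p<+\infty$ and $u\in\LL^p(\M)$, then
\[
\|\Err_\bx(u)\|_p\lesssim N^{-1+1/\min\{p,2\}}\|u\|_{\LL^p(\M)}.
\]
\end{lemma}

\begin{proof}
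The terms $\xi_j=\omega_ju(x_j)-\int_{\X_j}u(x)\,dx$ satisfy $\|\xi_j\|_p\leqslant2\omega_j^{1-1/p}\|u\|_{\LL^p(\X_j)}$. For $p=1$ we add these inequalities. For even $p$, Lemma~\ref{even} and H\"older's inequality give
\[
\|\Err_\bx(u)\|_p^2\lesssim N^{-2+2/p}\sum_{j=1}^N\|u\|_{\LL^p(\X_j)}^2\leqslant N^{-1}\|u\|_{\LL^p(\M)}^2 .
\]
The other exponents follow by interpolation between $1$ and $2$, and between consecutive even integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{besov}]
Let $\{g_n\}$ be a gradient of $f$ which is bounded in $\LL^p(\M)$, and choose $n$ with $2^{-n-1}<\max_j\delta_j\leqslant2^{-n}$. The inequality in the definition holds within each cell, and fixing $z$ in it shows that $f\in\LL^p(\M)$. Let $Q$ be the operator which replaces a function on each cell by its mean value there. Averaging the same inequality in $z$ gives $|f-Qf|\leqslant2^{-n\alpha}(g_n+Qg_n)$ almost everywhere. By Jensen's inequality,
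\[
\|f-Qf\|_{\LL^p(\M)}\leqslant2\cdot2^{-n\alpha}\|g_n\|_{\LL^p(\M)}\lesssim N^{-\alpha/d}\|g_n\|_{\LL^p(\M)}.
\]
Since $\Err_\bx(Qf)=0$, it remains to apply Lemma~\ref{sampling} to $u=f-Qf$ and to take the infimum over the gradients.
\end{proof}

\end{document}
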